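\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LOCAL}{$\mathcal{LOCAL}$\xspace}
\newcommand{\GOSSIP}{$\mathcal{GOSSIP}$\xspace}
\newcommand{\Rumor}{\textsc{Rumor}\xspace}
\newcommand{\NE}{\textsc{NeighborExchange}\xspace}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{^{\rm rev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Gossip at the Speed of Flooding:\\ Rumor Spreading in $(1+\eps)D+\polylog n$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A node in the \GOSSIP model may call one neighbor per round, whereas a node in the \LOCAL model talks to all its neighbors at once. Censor-Hillel, Haeupler, Kelner and Maymounkov showed that $T$ rounds of \LOCAL can be simulated by $O(T+\polylog n)$ rounds of \GOSSIP. In particular, rumors spread in $O(D+\polylog n)$ rounds on graphs of diameter $D$.

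We show that the constant factor is unnecessary, and we determine the overhead that replaces it. With $\kappa=1+\log(\log n/\log T)$, the simulation takes $T+O(T^{1-\Omega(1/\kappa)})+\polylog n$ rounds. Conversely, $T+\Omega(T^{1-O(1/\kappa)})$ rounds are needed, even for rumor spreading on a known graph. Thus $(1+\eps)T+(\log n)^{O(\log(1/\eps))}$ rounds suffice, this exponent has the right order, and $D+\polylog n$ is impossible.

For the case of a single \LOCAL round, we give a separate algorithm that takes $O(\log n\,(\log\log n)^2)$ rounds, improving on Haeupler's $O(\log^2 n)$.
\end{abstract}

\section{Introduction}

The \LOCAL model lets every node exchange messages of unbounded size with all its neighbors in each round. The \GOSSIP model keeps the unbounded messages, but lets a node initiate only one bidirectional call per round. Two problems measure the price of this restriction. In \Rumor, every node must learn the message of every other node. In \NE, every node must learn the messages of its neighbors. In the \LOCAL model these take $D$ rounds and one round, respectively, where $D$ is the diameter.

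Censor-Hillel, Haeupler, Kelner and Maymounkov~\cite{CHKM} proved that the price is small on every $n$-node graph. They solved \NE in $O(\log^3 n)$ rounds, and they simulated any $T$-round \LOCAL algorithm in $O(T+\polylog n)$ rounds. Haeupler~\cite{Haeupler} lowered the first bound to $O(\log^2 n)$, and gave a deterministic simulation in $O(T\log n+\log^2 n)$ rounds.

The $O(T+\polylog n)$ simulation slows a long computation down by a constant factor, for two reasons. Messages follow a spanner, whose paths are longer than shortest paths. They also wait along the way, because each node serves its spanner edges in turn. The second loss looks hard to avoid. Only $n$ edges can be active in a round, yet a message that keeps pace with flooding must find its next edge active almost every time. This paper asks how close to the speed of flooding a gossip algorithm can come.

\subsection{Our results}

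All logarithms are binary. For $2\le T\le n$ let
\[
\kappa(T)=1+\log\frac{\log n}{\log T},\qquad\text{so that}\qquad 1\le\kappa(T)\le 1+\log\log n .
\]

\begin{theorem}\label{thm:upper}
There is a constant $c>0$ such that every $T$-round \LOCAL algorithm, $2\le T\le n$, can be simulated in the \GOSSIP model, with high probability, in
\[
T+O\big(T^{1-c/\kappa(T)}\big)+\log^{O(1)}n
\]
rounds. \Rumor can be solved within the same bound with $T=D$, without knowledge of $D$.
\end{theorem}

The middle term is optimal up to the value of $c$.

\begin{theorem}\label{thm:lower}
Whenever $D\ge 64$ and $\kappa(D)\ge 20$, there is an $n$-node graph of diameter $D$ on which \Rumor requires at least
\[
D+\tfrac1{14}\,D^{1-20/\kappa(D)}
\]
rounds in the \GOSSIP model. This holds even for randomized algorithms that know the graph and share their random bits.
\end{theorem}

Since flooding takes $D$ rounds, this is also a lower bound for simulation. It shows that the overhead cannot be polylogarithmic. It must even be polynomial in $n$ when $D$ is a small power of $n$. The two theorems also determine the tradeoff between the slowdown and the additive term.

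\begin{corollary}\label{cor:eps}
For every $0<\eps\le 1/2$, every $T$-round \LOCAL algorithm can be simulated in $(1+\eps)T+(\log n)^{O(\log(1/\eps))}$ rounds. For every sufficiently small fixed $\eps$, an additive term of $(\log n)^{\Omega(\log(1/\eps))}$ is necessary, even for \Rumor.
\end{corollary}

These bounds do not improve short computations, where the polylogarithmic term dominates. For the basic case $T=1$ we prove the following by a different method.

\begin{theorem}\label{thm:ne}
\NE can be solved in the \GOSSIP model, with high probability, in $O(\log n\,(\log\log n)^2)$ rounds.
\end{theorem}

This is within a factor $O((\log\log n)^3)$ of the $\Omega(\log n/\log\log n)$ lower bound of~\cite{CHKM}.

\subsection{Our Techniques}

For Theorem~\ref{thm:upper} we choose a family of shortest paths, called \emph{tracks}, so that no node lies on many of them. Every shortest path can be followed, almost without loss, by riding long tracks and making short transfers between them. Messages move along the tracks in widely spaced waves, which seldom compete for a node's call. Transfers use the simulation of~\cite{CHKM}, run in a small fraction of the rounds.

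The difficulty is to obtain small overlap without paying for a detour at each of the $\Theta(\kappa)$ levels of density. We choose tracks greedily. Where a path has no suitable track, we show that it already lies in a sparser set of nodes, and we try again there \emph{without changing the path}. Each part of the path therefore pays for a detour only once.

For Theorem~\ref{thm:lower} we build a layered graph recursively. Two copies of the previous construction act alternately on two registers, and each makes it expensive to backtrack in the other. No padding paths are needed between the copies, so the relative loss does not shrink as the recursion deepens.

For Theorem~\ref{thm:ne} we replay old calls only at the ends of dyadic blocks of time. If an edge stayed unresolved, we could trace a random walk backward from it whose entropy doubles with each dyadic level, which is impossible.

\subsection{Related Work}

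Uniform gossip needs $O(\phi^{-1}\log n)$ rounds on graphs of conductance $\phi$~\cite{Giakkoupis}. The bounds of~\cite{CHKM,Haeupler} are the best we know of for general graphs. Dufoulon, Moses and Pandurangan~\cite{DMP} treat the different setting of small messages.

The simulation of~\cite{CHKM} uses a constant-stretch spanner of Pettie~\cite{Pettie}. Joining nearby centers at increasing levels of density is the idea behind the near-additive constructions of Elkin and Peleg~\cite{EP} and Thorup and Zwick~\cite{TZ}, and our tracks build on it. At near-linear size those constructions have additive term $(\log\log n/\eps)^{O(\log\log n)}$; see~\cite{CL} for a recent account. A spanner alone does not give slowdown $1+\eps$, because its edges must still be scheduled. Our schedule uses random initial delays, as in Leighton, Maggs and Rao~\cite{LMR}. It also uses the principle that packets on shortest paths delay one another at most once~\cite{CKMP,MP}.

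The closest predecessor of Theorem~\ref{thm:lower} is the hierarchy of spanner lower bounds of Abboud, Bodwin and Pettie~\cite{ABP}. From it we take the recursive substitution into a layered graph whose paths are unique by convexity. The alternation of two such structures goes back to Hesse~\cite{Hesse} and Abboud and Bodwin~\cite{AB}. The bound of~\cite{ABP} loses a factor equal to the depth of the recursion, so for near-linear size it gives nothing at constant $\eps$.

The algorithm behind Theorem~\ref{thm:ne} uses the reversal of calls from~\cite{CHKM} and the binomial trees of~\cite{Haeupler}.

\section{Preliminaries and Definitions}

The network $G=(V,E)$ is connected, undirected and unweighted. Each node knows $n$, its own identifier and those of its neighbors, and has private random bits. A node may answer any number of calls in a round. As in~\cite{CHKM}, ``with high probability'' (w.h.p.) means with probability $1-n^{-\Omega(1)}$. We assume that $n$ is large. Notation introduced in a later section is local to that section and its appendices.

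\subsection{Local Broadcast and the Relay Schedule}

In \emph{$T$-local broadcast}, each node's message must reach all nodes within distance $T$. This suffices to simulate a $T$-round \LOCAL algorithm: each node broadcasts its input, adjacency list and random bits, and then computes its output locally. We use the following result as a black box.

\begin{theorem}[{\cite[Theorem 1.2]{CHKM}}]\label{thm:chkm}
There is a constant $a$ such that, for every $T$, the $T$-local broadcast problem can be solved w.h.p.\ in $O(T+\log^a n)$ \GOSSIP rounds by forwarding messages along calls.
\end{theorem}

Run this algorithm once with $T=\lceil\log^a n\rceil$ and let the nodes record their calls. Repeating these calls periodically gives the \emph{relay schedule}. If the recorded run succeeded, then from any starting time the relay schedule carries every message over distance $x$ in $O(x+\log^a n)$ rounds.

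\subsection{Canonical Paths}

Order the edges by the identifiers of their ends. The \emph{canonical path} from $u$ to $v$ is the shortest path that minimizes $\sum_e 2^{\operatorname{rank}(e)}$. It is unique, and it is determined by the ball of radius $\dist(u,v)$ around $u$. Every subpath of a canonical path is canonical.

\section{Simulating $T$ Rounds in $(1+\eps)T+\polylog n$ Rounds}

We first construct the tracks, then schedule them, and finally add the relay schedule.

If $T$ is at most a fixed power of $\log n$, then Theorem~\ref{thm:chkm} already gives the bound of Theorem~\ref{thm:upper}. So assume $T\ge\log^{a'}n$ for a large constant $a'$. Let $B=\lceil T^{1/20}\rceil$, and define
\[
K_0=B^{-1/4},\qquad
K_i=\begin{cases}B^{1/4}K_{i-1}&\text{if }K_{i-1}<B^{60},\\ K_{i-1}^{11/10}&\text{otherwise.}\end{cases}
\]
Let $k$ be the least index with $K_k\ge n$. Then $k=O(\kappa(T))$. Put
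\[
R=2k,\qquad q=\lfloor T^{1/(8R)}\rfloor,\qquad \Lambda=\lceil T^{1/4}\rceil,\qquad L_t=\Lambda\, q^{2(R-t)}\quad(0\le t\le R).
\]
Thus $\Lambda\le L_t\le 2T^{1/2}$. Since $R=O(\log\log n)$, we have $B>(2R)^4$.

Choose $c\le 1/5$ so that always $c/\kappa(T)\le 1/(16R)$. If $q<36$, then $T^{c/\kappa(T)}<6$, and Theorem~\ref{thm:chkm} again suffices. So assume $q\ge36$. Our goal is an overhead of $O(T/\sqrt q)$, which is $O(T^{1-c/\kappa(T)})$.

\subsection{Track Decomposition of a Graph}

The following procedure maintains sets $X_{t,i}\subseteq V$. The index $t$ specifies a scale of distances and the index $i$ a level of density.

\begin{quote}\small\sl
\texttt{Tracks($T$):}\\
Set $X_{0,k}=V$ and $X_{0,i}=\emptyset$ for $0\le i<k$. For $t=0,\dots,R-1$, perform Steps 1--4 separately for each $i=1,\dots,k$, and then Step 5.
\begin{itemize}
\item[1.] A node $x\in X_{t,i}$ is \emph{dense} if more than $K_{i-1}$ nodes of $X_{t,i}$ are within distance $8L_{t+1}$ of it. Let $S_{t,i}$ consist of the other nodes of $X_{t,i}$.
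\item[2.] Choose a maximal set of dense nodes, the \emph{hubs}, at pairwise distances greater than $16L_{t+1}$. Give each dense node $x$ a hub $h(x)$ within distance $16L_{t+1}$.
\item[3.] Examine, in any order, the directed canonical paths of length at most $L_t$ between distinct dense nodes. A node is \emph{saturated} once it lies on $B$ paths accepted for this $(t,i)$. Accept the path from $x$ to $y$ as a \emph{track} unless it contains a saturated node, or a path with the same pair $(h(x),h(y))$ was already accepted for this $(t,i)$.
\item[4.] Let $Y_{t,i}$ be the set of nodes on canonical paths of length at most $L_t$ between saturated nodes.
\item[5.] Set $X_{t+1,k}=V$, and $X_{t+1,i}=X_{t,i}\cup S_{t,i+1}\cup Y_{t,i+1}$ for $0\le i<k$.
\end{itemize}
\end{quote}

Each node lies on at most $RkB\le B^2$ tracks in total.

The procedure can be run in $O(T^{1/2}\log^3n)$ \LOCAL rounds w.h.p. Indeed, each greedy decision depends only on earlier decisions within distance $O(L_0)$. Linial and Saks~\cite{LS} partition any graph, in $O(\log^2 n)$ rounds w.h.p., into clusters of weak diameter $O(\log n)$ that are properly colored with $O(\log n)$ colors. Apply this to the power $G^{O(L_0)}$. Process the colors one at a time, letting each cluster make the decisions of its nodes, and handle all $i$ in parallel.

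\begin{lemma}\label{lem:sparse}
Every ball of radius $4L_t$ contains at most $(2t+1)K_i$ nodes of $X_{t,i}$. In particular, $X_{t,0}=\emptyset$ for all $t$.
\end{lemma}

\begin{proof}
We use induction on $t$; the cases $t=0$ and $i=k$ are clear. It suffices to show that a ball $U$ of radius $4L_{t+1}$ contains at most $K_{i-1}$ nodes of each of $S_{t,i}$ and $Y_{t,i}$. For $S_{t,i}$ this follows from Step 1, since any two nodes of $U$ are within distance $8L_{t+1}$.

The balls of radius $8L_{t+1}$ around the hubs are disjoint, and each contains more than $K_{i-1}$ nodes of $X_{t,i}$. By the induction hypothesis, a ball of radius $3L_t$ therefore contains at most $m=2RK_i/K_{i-1}$ hubs. A track that passes within distance $L_t+4L_{t+1}$ of a node $z$ has both its hubs within distance $2L_t+20L_{t+1}\le3L_t$ of $z$. So for every $z$ there are at most $m^2$ such tracks for this $(t,i)$.

If $K_{i-1}<B^{60}$, then $m^2=4R^2B^{1/2}<B$. Hence no node is saturated and $Y_{t,i}=\emptyset$.

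Otherwise, let $z$ be the center of $U$. Every node of $Y_{t,i}\cap U$ lies on a canonical path between two saturated nodes that are within distance $L_t+4L_{t+1}$ of $z$. There are at most $m^2(L_t+1)$ such saturated nodes. Therefore
\[
|Y_{t,i}\cap U|\le m^4(L_t+1)^3\le(2R)^4K_{i-1}^{2/5}\cdot27B^{30}\le K_{i-1},
\]
where the last step uses $K_{i-1}^{3/5}\ge B^{36}$.

Finally, $(2t+1)K_0<1$, which gives the second statement.
\end{proof}

A \emph{transfer} is a move between any two nodes, and its length is their distance. A \emph{route} is a sequence of tracks and transfers, each beginning where the previous one ends.

\begin{lemma}\label{lem:route}
If $\dist(u,v)=d\le T$, then there is a route from $u$ to $v$ with $O(T/(q\Lambda))$ pieces, whose tracks have total length at most $d+O(T/q)$ and whose transfers have total length $O(T/q)$.
\end{lemma}

\begin{proof}
Cut the canonical path from $u$ to $v$ into \emph{intervals} of length $L_0$, each with \emph{label} $k$, and a remainder shorter than $L_0$. We refine the intervals in phases. At the start of phase $t$, each interval has length $L_t$, and an interval with label $i$ has all its nodes in $X_{t,i}$. By Lemma~\ref{lem:sparse}, labels are always at least $1$.

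Consider an interval with label $i$ in phase $t$. The words dense, saturated and hub now refer to $(t,i)$. Cut the interval into $q^2$ \emph{units} of length $L_{t+1}$.

Suppose first that some unit contains a saturated node. The first and the last such unit keep the label $i$. The units strictly between them lie in $Y_{t,i}$ and receive the label $i-1$. Whether or not there is a saturated node, what is left consists of at most two runs of consecutive units without saturated nodes.

In each run, call the units from the first to the last one containing a dense node the \emph{core} (possibly empty). Units of the run outside the core lie in $S_{t,i}$ and receive the label $i-1$. If the core has fewer than $q$ units, they keep the label $i$.

Otherwise, choose dense nodes $x$ and $y$ in the first and last units of the core. The subpath from $x$ to $y$ was examined in Step 3 and contains no saturated node. So some track, from $x'$ to $y'$, has $h(x')=h(x)$ and $h(y')=h(y)$. Both $\dist(x,x')$ and $\dist(y,y')$ are at most $32L_{t+1}$. Replace the core by this track and two transfers of length at most $33L_{t+1}$ each. The track is longer than the core by at most $64L_{t+1}$.

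The units that were not replaced are the intervals of phase $t+1$. Step 5 shows that their labels are valid.

The replaced cores are edge-disjoint parts of the original path, and each has at least $q$ units. So there are at most $T/(q\Lambda)$ of them. Their transfers and the excess lengths of their tracks add up to $O(T/q)$.

It remains to bound what is never replaced. Let $\Phi_t$ be the sum of $L_t\,q^{\text{label}}$ over the intervals of phase $t$. At most $3q$ of the $q^2$ units of an interval keep their label, so
\[
\Phi_{t+1}\le(3/q+1/q)\,\Phi_t\le\Phi_t/\sqrt q .
\]
Since $\Phi_0\le dq^k$ and $R=2k$, we get $\Phi_R\le d$. All labels are at least $1$, so the final intervals have total length at most $d/q$. Cover them and the remainder by transfers, and merge consecutive transfers.
\end{proof}

\subsection{Scheduling the Tracks}

Let $p=\lceil\sqrt q\,\rceil$, $z=\lceil\log n\rceil$ and $w=pz$. By the choice of $a'$, we have $wB^2(2z+1)\le\Lambda$.

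\begin{quote}\small\sl
\texttt{Timetable:}
\begin{itemize}
\item[1.] Each track chooses an independent uniform offset modulo $\Lambda$. In every round $s$ congruent to its offset, it starts a \emph{train} at its first node. The train is \emph{due} to leave node number $j=0,1,\dots$ of the track in round $s+j+z\lfloor j/w\rfloor$.
\item[2.] A train waiting at a node is \emph{ready} from its due round onward. A node with ready trains picks one and calls that train's next node. All its ready trains with that next node move there. The other ready trains are \emph{held} by the train that was picked.
\end{itemize}
\end{quote}

A node only needs to know the tracks through it and their offsets. On every call, the two nodes exchange all messages they know.

\begin{lemma}\label{lem:trains}
W.h.p., for every track and every starting time, a message at the first node of the track reaches its last node within $(1+1/p)\ell+O(\Lambda)$ rounds, where $\ell$ is the length of the track.
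\end{lemma}

\begin{proof}
A train $A$ holds a train $A'$ at most once. To see this, suppose it does so at $x$ and later at $x'$. Since $A$ leaves $x$ the first time, $x'\neq x$, and both tracks visit $x$ before $x'$. Both then contain the canonical path from $x$ to $x'$. So they leave $x$ along the same edge, and $A'$ was not held there.

Divide each track into \emph{legs} of $w$ consecutive departures, the last leg possibly shorter. Fix a train and one of its legs. Call another train a \emph{rival} if the two are due to leave some node of the leg within $z$ rounds of each other. Trains of the same track are not rivals, since $\Lambda>z$.

Each other track supplies at most one rival. Indeed, the nodes of the leg are at distance less than $w$ from one another, and tracks are shortest paths. So two rivals on one track would start fewer than $2w+3z\le\Lambda$ rounds apart.

Given the offset of the fixed train, the other tracks supply rivals independently. The expected number of rivals is at most $wB^2(2z+1)/\Lambda\le1$. So the probability of $z$ or more rivals is at most $1/z!$. The due times are periodic, and there are at most $nB^2$ legs. Hence w.h.p.\ every leg of every train has fewer than $z$ rivals.

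We claim that then no train is held more than $z$ times on one leg. Until the first violation, every train starts each leg on time, because there are $z$ spare rounds between legs. So no train is more than $z$ rounds late. The $z+1$ holds of the first violation are therefore caused by $z+1$ distinct rivals, a contradiction.

Thus every train is at most $z$ rounds late, and a message waits fewer than $\Lambda$ rounds for the next train.
\end{proof}

\subsection{The {\tt Express} Algorithm}

\begin{quote}\small\sl
\texttt{Express($T$):}
\begin{itemize}
\item[1.] Compute the relay schedule. Use it to simulate \texttt{Tracks($T$)} and to send each offset along its track.
\item[2.] From then on, perform one round of the relay schedule in every $p$-th round, and one round of \texttt{Timetable} in every other round.
\end{itemize}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Step 1 takes $O(T^{1/2}\log^3n+\log^an)=O(T/p)$ rounds. For two nodes at distance $d\le T$, follow the route of Lemma~\ref{lem:route}. By Lemma~\ref{lem:trains}, its tracks take
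\[
\big(1+O(1/p)\big)\big(d+O(T/q)\big)+O(\Lambda)\cdot O\big(T/(q\Lambda)\big)=d+O(T/p)
\]
rounds. Since $\log^an\le\Lambda$, its transfers take $O(T/q)$ rounds of the relay schedule. This is $O(pT/q)=O(T/p)$ actual rounds.

Let $g(T)=T^{1-c/\kappa(T)}$. Together with the cases covered by Theorem~\ref{thm:chkm}, we have shown that w.h.p.\ every distance $d\le T$ is covered within $d+O(g(T))+\log^{O(1)}n$ rounds. Taking $d=T$ gives the simulation.

For \Rumor, run these local broadcasts for $T=2,4,8,\dots$ in turn. The radii add up. Let $T$ be the first value with $2T-2\ge D$, so that $T\le D+1$. The earlier runs cover distance $T-2$, and the run for $T$ covers the remaining distance $D-T+2$. Every message thus arrives by round $D$ plus the sum of the overheads of these runs. As $c\le1/5$, the derivative of $\log g(T)$ with respect to $\log T$ lies in $[1/2,1]$. So the sum is $O(g(D))+\log^{O(1)}n$.
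\end{proof}

\section{A Matching Lower Bound}

We build a graph with far more candidate paths than the nodes can serve. Avoiding any one of these paths forces many backward steps.

\subsection{A Layered Graph}

In a layered graph, a \emph{backward step} goes from a layer to the previous one. A \emph{crossing} is a subwalk from the first layer to the last that visits neither of them in between.

\begin{lemma}\label{lem:layered}
Let $2\le\ell<p_0$ be integers and let $p_k=p_0^{26^k}$. For every $k\ge0$ there is a graph $G_k$ with layers $0,\dots,\ell^k$, each of size $p_k$. The edges between two consecutive layers form disjoint copies of $K_{p_0,p_0}$, called \emph{blocks}, which cover both layers. There is also a distribution on \emph{designated paths} of length $\ell^k$ from the first layer to the last, with the following properties.
\begin{itemize}
\item[(a)] Given the block that a random designated path uses between two given consecutive layers, its edge there is uniform in that block.
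\item[(b)] Let $P$ be a designated path. Every walk from its first node to its last with fewer than $\ell^{k-1}$ backward steps has a unique crossing, and this crossing uses an edge of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_0=K_{p_0,p_0}$, with a uniform edge as the designated path.

For $k\ge1$, put $p=p_{k-1}$ and identify the first and the last layer of $G_{k-1}$ with $[p]=\{1,\dots,p\}$. The graph $G_k$ consists of \emph{stages} $1,\dots,\ell$, where stage $s$ lies between \emph{junction layers} $s-1$ and $s$. Each junction layer consists of the $p^{26}$ triples
\[
(\alpha,\beta,z)\in[p]\times[p]\times(\mathbb{Z}_{p^3})^8 .
\]
In odd stages the register $\alpha$ is \emph{active} and $\beta$ is \emph{passive}. In even stages the roles are exchanged. Group the eight coordinates of $z$ into four pairs. Let $\varphi_s(x)$ equal $(x,x^2)$ in pair number $s\bmod4$, and zero elsewhere.

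For each passive value $x$ and each $z$, stage $s$ contains one copy of $G_{k-1}$, mirrored if $s\equiv0,3\pmod4$. The copy begins at the nodes of junction $s-1$ with passive value $x$ and third entry $z$. It ends at the nodes of junction $s$ with passive value $x$ and third entry $z+\varphi_s(x)$. On both sides, the active register names the node of $G_{k-1}$.

To draw a designated path, take independent designated paths $P_\alpha,P_\beta$ of $G_{k-1}$ and a uniform $z$. Start at the triple formed by their first nodes and $z$. Follow $P_\alpha$ in odd stages and $P_\beta$ in even stages, in reverse when the stage is mirrored. The passive value in stage $s$ then depends only on $s\bmod4$.

\emph{Property (a).} At each junction, the third entry is uniform and independent of $(P_\alpha,P_\beta)$. The passive value in a stage depends only on the path that is not being followed. So the copy used is independent of the path followed in it, and induction applies.

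\emph{Property (b).} With fewer than $\ell^{k-1}$ backward steps, the walk cannot traverse a stage backward. So it crosses each stage exactly once, and these crossings lie within its unique crossing of $G_k$. The rest of the walk consists of \emph{excursions}, which enter a stage from a junction and return to that junction. An excursion changes only the active register of its stage.

Let $x_s$ be the passive value during the crossing of stage $s$. The total change in $z$ is $\sum_s\varphi_s(x_s)$. Fix a residue class of stages modulo $4$, and let $x$ be the passive value of $P$ in these stages. The walk and $P$ have the same ends. Summing over this class, we get
\[
\textstyle\sum x_s\equiv\sum x\qquad\text{and}\qquad\sum x_s^2\equiv\sum x^2\pmod{p^3}.
\]
All four sums lie in $[0,\ell p^2]$ and $\ell p^2<p^3$, so these are equalities of integers. Hence $\sum(x_s-x)^2=0$. It follows that the walk crosses every stage in the same copy as $P$.

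Some stage $s$ contains fewer than $\ell^{k-2}$ of the backward steps. Its excursions and its crossing all occur between the crossings of stages $s-1$ and $s+1$. Here the start and the end of the walk play the role of these crossings if $s=1$ or $s=\ell$. The register active in stage $s$ is passive in the adjacent stages. It therefore begins and ends this period with the same values as on $P$, and only the pieces in stage $s$ change it.

Project these pieces to $G_{k-1}$ and concatenate them, reading backward if the stage is mirrored. The result is a walk between the ends of $P_\alpha$ or $P_\beta$ with fewer than $\ell^{k-2}$ backward steps. By induction its crossing uses an edge of that path. This crossing takes place in the copy used by $P$, so it uses an edge of $P$.
\end{proof}

\subsection{Fixing the Diameter}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k^*=\lfloor\log_{26}(\log n/(6\log D))\rfloor$. Since $\kappa(D)\ge20$, we have $k^*\ge\kappa(D)/10\ge2$. Put
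\[
\ell=\lceil D^{1/k^*}\rceil,\qquad k=\lfloor\log_\ell(D/7)\rfloor,\qquad d=\ell^k,\qquad p_0=D^2 .
\]
Then $1\le k\le k^*$ and $D/(7\ell)<d\le D/7$.

Call the nodes in the first and last layers of $G_k$ \emph{terminals}. From each terminal run a new path of length $d$ to a \emph{joint}. From the joint run a further path to a \emph{tip}, of length $\lfloor(D-3d)/2\rfloor$ for the first layer and $\lceil(D-3d)/2\rceil$ for the last. Whenever two terminals are not the two ends of a designated path, connect their joints by a new path of length $3d-1$. So far there are at most $10Dp_k^2\le D^{6\cdot26^k}\le n$ nodes. Attach leaves to one joint to make exactly $n$.

Every node lies on a path from a joint to its tip, or within distance $2d\le\lfloor(D-3d)/2\rfloor$ of a joint. Two joints are within distance $3d$ if they belong to the ends of a designated path, and within $3d-1$ otherwise. So the diameter is at most $D$.

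Let $P$ be a designated path. Distinct joints are at distance at least $2d$. A path between the two joints of $P$ that uses a connecting path visits a third joint. Its length is therefore at least $5d-1\ge3d+2d/\ell$. Any other path between these joints goes through $G_k$ and has length at least $3d$. If it avoids the edges of $P$, then by (b) its length is at least $3d+2d/\ell$. Hence the two tips of $P$ are at distance exactly $D$, and at distance at least $D+2d/\ell$ once the edges of $P$ are deleted.

Now consider any execution of at most $2D$ rounds. The $2p_0$ nodes of a block place calls on at most $4Dp_0$ of its $p_0^2$ edges. By (a), a random designated path contains a called edge with probability at most $4dD/p_0<1$. So some designated path has no called edge. No chain of calls joins its tips in fewer than
\[
D+\frac{2d}{\ell}\ \ge\ D+\frac{2D}{7\ell^2}\ \ge\ D+\frac1{14}D^{1-20/\kappa(D)}
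\]
rounds.

Finally, signaling through the absence of calls does not help. Fix the random bits, and let the messages be independent uniform $b$-bit strings. Each pattern of calls in fewer than $D+2d/\ell$ rounds has two tips $u,v$ with no chain of calls from $u$ to $v$. On the inputs that produce this pattern, the state of $v$ is a function of the messages other than that of $u$. So the inputs that produce this pattern and lead to success form at most a $2^{-b}$ fraction of all inputs. The number of patterns does not depend on $b$. Hence the success probability tends to $0$ as $b$ grows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
We may assume $T\le n$. The term $O(T^{1-c/\kappa(T)})$ is at most $\eps T$ once
\[
T\ge(O(1)/\eps)^{(1+\log\log n)/c}=(\log n)^{O(\log(1/\eps))}.
\]
For smaller $T$ the term is $O(T)$, and so is itself at most $(\log n)^{O(\log(1/\eps))}$.

For the lower bound take $D=\lceil(\log n)^{\log(1/\eps)/80}\rceil$. For large $n$ we have $\kappa(D)\ge0.9\log\log n$, and hence $D^{20/\kappa(D)}\le\eps^{-1/2}$. For small $\eps$, Theorem~\ref{thm:lower} then gives at least $(1+2\eps)D$ rounds. So the additive term is at least $\eps D$.
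\end{proof}

\section{Solving \NE in $O(\log n\,(\log\log n)^2)$ Rounds}

\subsection{The {\tt Replay} Algorithm}

A \emph{layer} assigns a neighbor to each of some nodes, and is played in one round of calls. A \emph{word} is a sequence of layers, and $W\rev$ is the reverse of the word $W$. A \emph{$W$-walk} takes one step for each layer of $W$. In that step it either stays put or traverses a call of the layer in either direction.

Initially all edges are \emph{pending}. A node is \emph{active} if it has a pending edge. We use two operations.
\begin{itemize}
\item \texttt{Draw} creates a layer in which each active node calls along a uniformly random pending edge.
\item \texttt{Test($W$)}, for a word with $W=W\rev$, plays $W$ while forwarding fresh copies of all messages. An edge stops being pending if its ends receive each other's copies, that is, if a $W$-walk joins them. Since $W=W\rev$, the two ends agree on this.
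\end{itemize}

Let $\theta=\lceil\log\log n\rceil$, $r=\theta^2$ and $u=\lceil\log\theta\rceil$. Let $L=2^b$ be the least power of two with $Lr\ge C_0\log n$, for a large constant $C_0$. Then $b\le\theta\le2^u$. The algorithm is organized into \emph{blocks}, and each block $\cC$ records two words $\rho_\cC$ and $\omega_\cC$.

\begin{quote}\small\sl
\texttt{Replay:} Run one block of height $u+b$, where a block $\cC$ of height $h$ is defined as follows.
\begin{itemize}
\item[1.] {\it (Base step, $h=0$)} For $i=1,\dots,r$, set $\mu_i:=\texttt{Draw}$ and, if $i<r$, perform \texttt{Test($\mu_i\cdots\mu_1\mu_1\cdots\mu_i$)}. Record $\rho_\cC=\mu_r\cdots\mu_1\mu_1\cdots\mu_r$ and $\omega_\cC=\rho_\cC\rho_\cC\rho_\cC$.
\item[2a.] If $1\le h\le u$, run one block $\cA$ of height $h-1$. Set $\cB=\cA$, $W_1=W_2=\omega_\cA$ and $\rho=\rho_\cA$.
\item[2b.] If $h>u$, run two blocks of height $h-1$, first $\cA$ and then $\cB$. Set $W_1=\omega_\cB$, $W_2=\rho_\cB\,\omega_\cA\,\rho_\cB\rev$ and $\rho=\rho_\cB\rho_\cA$.
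\item[3.] {\it (Join step, $h\ge1$)} Let $N=W_1W_2(W_1W_2)\rev$. Set $\pi:=\texttt{Draw}$, perform \texttt{Test($N\pi N\pi N\pi N$)}, and set $\lambda:=\texttt{Draw}$. Record $\rho_\cC=\lambda\lambda\rho$ and $\omega_\cC=\lambda\lambda\,W_1\rev\,\lambda\lambda\,W_2\,\lambda\lambda$.
\end{itemize}
\end{quote}

The base steps take $O(Lr^2)=O(\theta^2\log n)$ rounds in total. A join step takes $O(|\omega_\cC|)$ rounds. At height $h\le u$ we have $|\omega_\cC|=O(2^hr)$. At height $u+i$ we have $|\rho_\cC|=O(2^ir)$ and $|\omega_\cC|=O(2^ir(2^u+i))=O(2^ir\theta)$. So all join steps together take $O((b+1)Lr\theta)=O(\theta^2\log n)$ rounds. It remains to prove that w.h.p.\ no edge is pending at the end.

\subsection{A Backward Walk}

Number the base and join steps $1,\dots,S$ in time order. Note that $S\theta=O(L\theta\log\theta)=o(\log n)$. Let $d_j(v)$ be the number of pending edges at $v$ after step $j$. The \emph{degree class} of $v$ at step $j$ is $\lfloor\log d_j(v)\rfloor$.

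For each step $j$ we define a random move. It goes from a node active after step $j$ to a node active before it.

\emph{Base steps.} Starting at $v$, go through $\mu_r,\dots,\mu_1$, and in each layer either stay or follow the current node's own call. The $2^r$ choices end at distinct nodes, as observed by Haeupler~\cite{Haeupler}. Indeed, if two choices first differ in $\mu_i$ and end at the same node, then a $\mu_{i-1}\cdots\mu_1\mu_1\cdots\mu_{i-1}$-walk joins the ends of an edge drawn in $\mu_i$. The preceding test excludes this. Call the set of end nodes the \emph{tree} of $v$.

To move from $v$, choose a uniform $z$ in its tree. Let $\Gamma$ be the set of active nodes in the degree class of $v$ whose trees contain $z$. If $|\Gamma|\ge2^{r/2}$, the move is \emph{crowded} and goes to a uniform node of $\Gamma$. Otherwise it goes to $z$.

\emph{Join steps.} Write $x\sim y$ if an $N$-walk joins $x$ and $y$. This relation is reflexive and symmetric. A \emph{detour} for an edge is a walk between its ends that uses at most three calls, with a $\sim$-move before, between and after them. The next lemma is proved in Appendix~\ref{app:color}.

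\begin{lemma}\label{lem:color}
W.h.p., after every join step $j$ the active nodes can be colored so that:
\begin{itemize}
\item[(i)] nodes of the same color are in the same degree class;
\item[(ii)] the edge called by $v$ in $\lambda$ has no detour made of $\lambda$-calls of other nodes of the color of $v$;
\item[(iii)] the color of a random active node $v$, with any distribution, has entropy at most $\E\log(d_{j-1}(v)/d_j(v))+O(\theta)$.
\end{itemize}
\end{lemma}

If the lemma fails at some step, color by degree class alone. Group together the nodes $v$ that have the same color and the same callee $\lambda(v)$. On a group of two or more nodes, let $\sigma$ be a cyclic shift. For a node $v$ alone in its group, let $\sigma(v)=\lambda(v)$. The move from $v$ goes to $v$ or to $\sigma(v)$, each with probability $1/2$.

Suppose some node $v_S$ is active at the end. Fix the execution, and let $v_{S-1},\dots,v_0$ be the Markov chain obtained by making these moves from $v_S$. Its moves through a block $\cC$ form a $\rho_\cC$-walk. For a join step put $D_j=\E\log(d_{j-1}(v_j)/d_j(v_j))$, and for a base step put $D_j=0$. The next lemma is proved in Appendix~\ref{app:degree}.

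\begin{lemma}\label{lem:degree}
W.h.p., $\sum_jD_j=O(\log n)$ for every choice of $v_S$, with a constant independent of $C_0$.
\end{lemma}

\subsection{The Entropy Argument}

Assume the conclusions of both lemmas. Write $H$ for entropy and $I$ for mutual information. With a large constant $C_1$, put
\[
H_j=H(v_j),\qquad\Delta_j=H_{j-1}-H_j,\qquad e_j=D_j+C_1\theta .
\]
The \emph{cost} $c(\cC)$ of a block is the sum of $|\Delta_j|+e_j$ over its steps, including those of its sub-blocks.

For each block $\cC$, ending with step $j$, we construct a random pair of nodes. Both nodes have the distribution of $v_j$, and they are always joined by an $\omega_\cC$-walk. Let $J(\cC)$ be their mutual information, and let $F(\cC)=H_j-J(\cC)$. We prove three claims:
\begin{itemize}
\item[(a)] $\Delta_j\ge-e_j$ for every step $j$;
\item[(b)] $F(\cC)\ge r/2-2c(\cC)$ for blocks of height $0$;
\item[(c)] $F(\cC)\ge F(\cA)+F(\cB)-3c(\cC)$ for all other blocks.
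\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:ne} from the claims]
We have $\sum_j\Delta_j=H_0\le\log n$. By (a) and Lemma~\ref{lem:degree}, the total cost $c^*$ is therefore at most $\log n+3\sum_je_j=O(\log n)$, with a constant independent of $C_0$. By (b) and (c), a block $\cC$ of height $u$ has $F(\cC)\ge2^u(r/2-5c(\cC))$. Blocks of equal height are disjoint, so (c) gives, for the top block,
\[
F\ge2^u(Lr/2-5c^*)-3bc^*\ge2^u(Lr/2-8c^*).
\]
This is positive when $C_0$ is large. But $F\le H_S=0$, because $v_S$ is a fixed node. So no node is active at the end.
\end{proof}

The constructions use the following operation. Let $x$ and $y$ both have the distribution of $v_i$, and let $j\ge i$. To \emph{lift} the pair $(x,y)$ to step $j$, draw two nodes independently from the distribution of $v_j$ given $v_i=x$ and given $v_i=y$. Both have the distribution of $v_j$. By the data processing inequality, their mutual information is at most $I(x;y)$.

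\begin{proof}[Proof of Claims (a) and (b) for a base step]
Let $\gamma$ be the probability that the move from $v_j$ is crowded, and let $g=\E[\mathbf 1_{\rm crowded}\log|\Gamma|]\ge\gamma r/2$. Then $H(v_j,z,v_{j-1})=H_j+r+g$.

It takes $O(\theta)$ bits to give the degree class of $v_j$ and to say whether the move is crowded. Given these and $v_{j-1}$, the pair $(z,v_j)$ takes $r+\log|\Gamma|$ bits if the move is crowded, and at most $r/2$ bits otherwise. Comparing the two descriptions gives
\[
\Delta_j\ge(1-\gamma)r/2-e_j,
\]
which proves (a).

Let $x$ and $y$ be conditionally independent copies of $v_{j-1}$, given $z$ and the degree class. They are joined by a $\rho_\cC$-walk, and $H(y\mid x)\ge g$. Lift them to step $j$. Then $J(\cC)\le H_{j-1}-\gamma r/2$, and so
\[
F(\cC)\ge\gamma r/2-\Delta_j\ge r/2-2\Delta_j-e_j\ge r/2-2c(\cC).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claims (a) and (c) for a join step]
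Write $v=v_j$. The node $v$ is determined by $v_{j-1}$, the color of $v$, and whether the move stayed, shifted within a group, or went to the callee. So Lemma~\ref{lem:color}(iii) gives $H(v\mid v_{j-1})\le e_j$, which proves (a).

Let $(s,t)$ be $(v,\sigma(v))$ in uniformly random order. Both $s$ and $t$ have the distribution of $v_{j-1}$. Draw $x$ given $s$ according to the pair of $\cB$. Independently, draw $y$ given $t$ according to the pair of $\cA$, lifted to step $j-1$. There is a $W_1$-walk from $s$ to $x$ and a $W_2$-walk from $t$ to $y$. The pair of $\cC$ is the lift of $(x,y)$ to step $j$. It is joined by an $\omega_\cC$-walk.

We show that $v$ is determined by $x$, $y$, the order, the color of $v$, and whether $v$ is alone in its group. Suppose that $v\ne v'$ both fit these data. Then $v\sim v'$ and $\sigma(v)\sim\sigma(v')$. Write $\to$ and $\leftarrow$ for calls of $\lambda$.

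If both nodes are alone in their groups, or if $\lambda(v)=\lambda(v')$, consider the walk
\[
v\sim v'\to\lambda(v')\sim\lambda(v).
\]
Otherwise $\sigma(v')\neq v$, and we consider the walk
\[
v\sim v'\to\lambda(v')\leftarrow\sigma(v')\sim\sigma(v)\to\lambda(v).
\]
In either case we have a detour for the edge called by $v$, made of calls of other nodes of its color. This contradicts Lemma~\ref{lem:color}(ii). Hence $H(v\mid x,y)\le e_j$.

Let $Z$ consist of $v$ and the order. Since $x$ and $y$ are independent given $Z$,
\[
I(x;y)=I(x;Z)+I(y;Z)-I(x,y;Z)\le J(\cB)+J(\cA)-(H_j-e_j).
\]
The same bound holds for $J(\cC)$. The entropies of the chain at the ends of $\cA$ and $\cB$ each differ from $H_j$ by at most $c(\cC)$, and $e_j\le c(\cC)$. This gives (c).
\end{proof}

\section{Discussion}

Beyond a polylogarithmic term, the \GOSSIP model trails flooding by $T^{1-\Theta(1/\kappa(T))}$ rounds. We have not determined the constant in this exponent. It would also be interesting to know the smallest polylogarithmic term that is compatible with a given slowdown.

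Theorem~\ref{thm:ne} is not known to be tight, and we were unable to close the gap to $\Omega(\log n/\log\log n)$. Its two factors of $\log\log n$ have different sources. One arises because the replays at different scales take turns. The other arises because Claim (c) charges each step once at every height. The algorithm compares identifiers only for equality, and we do not know how much can be gained by using them in other ways.

\appendix

\section{Proof of Lemma~\ref{lem:color}}\label{app:color}

\begin{proof}
We use symmetrization, as in~\cite{VC}. Fix the history before join step $j$; this fixes $\sim$. For a node $v$ that is active after the step, let $M(v)$ be the least power of two that is at least $d_{j-1}(v)/d_j(v)$. Give $v$ an independent uniform label in $[M(v)]$. The \emph{type} of $v$ consists of $M(v)$ and this label. There are at most $2n$ types.

Fix a type and condition on $\pi$. For any edge at $v$, the probability that $v$ has this type and calls that edge in $\lambda$ is at most $1/d_{j-1}(v)$. These events are independent for different nodes. We can therefore extend the $\lambda$-calls of this type to a layer $\pi'$ whose conditional distribution is that of a fresh \texttt{Draw} made before the test. So $\pi'$ is an independent copy of $\pi$.

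Fix an edge. If it survives the test, then it has no detour made of calls of $\pi$. Consider the event that it survives while $\pi'$ contains $m$ detours for it with pairwise disjoint sets of callers. Condition on the unordered pairs $\{\pi(v),\pi'(v)\}$ for all $v$. If the event is still possible, fix $m$ such detours. Each uses one call from each of at most three pairs. So they lie in $\pi$ independently, each with probability at least $1/8$. Hence the event has probability at most $(7/8)^m$. For a suitable $m=O(\log n)$, w.h.p.\ it occurs for no edge, type or step.

Now, for each active $v$, consider the detours for its $\lambda$-edge made of $\lambda$-calls of other nodes of its type. Take a maximal family of them with disjoint sets of callers. It has fewer than $m$ members. So there is a set of at most $3m$ nodes, not containing $v$, that includes a caller of every such detour. Draw an arc from $v$ to each node of this set. The resulting digraph has out-degree at most $3m$, so it has a proper coloring with $6m+1$ indices.

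Let the color of $v$ consist of its type, its index and its degree class. Properties (i) and (ii) hold by construction. The value $M(v)$, the index and the degree class each have $O(\log n)$ possible values. Given $M(v)$, the label takes at most $\log M(v)\le1+\log(d_{j-1}(v)/d_j(v))$ bits. This proves (iii).
\end{proof}

\section{Proof of Lemma~\ref{lem:degree}}\label{app:degree}

\begin{proof}
Define weights on the active nodes, starting from $w_0=1$. At a base step, let $w_j(v)$ be the expectation of $w_{j-1}$ after the move from $v$. At a join step, let
\[
w_j(v)=\frac12\left(\frac{d_{j-1}(v)}{d_j(v)}\,w_{j-1}(v)+w_{j-1}(\sigma(v))\right).
\]
By concavity of the logarithm, $\E\log w_j(v_j)\ge\E\log w_{j-1}(v_{j-1})+D_j/2$ along the backward chain. Hence $\sum_jD_j\le2\log w_S(v_S)$.

Put $\Psi_j=\sum_vd_j(v)w_j(v)$, so that $\Psi_0\le n^2$ and $w_S(v_S)\le\Psi_S$. We show that, given the history before step $j$, the expectation of $\Psi_j$ over the execution is at most $3\Psi_{j-1}$. Markov's inequality then gives $\Psi_S\le3^Sn^3$ w.h.p., which proves the lemma because $S=o(\log n)$.

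We use the following identity. If $\mu$ is a \texttt{Draw} made when the pending degrees are $d$, and $f$ is any function fixed beforehand, then
\begin{equation}\label{eq:draw}
\E\sum_vd(v)f(\mu(v))=\sum_vd(v)f(v).
\end{equation}

At a join step, the first term of $w_j$ contributes at most $\Psi_{j-1}/2$. The shifts permute nodes within degree classes, so they contribute at most $\Psi_{j-1}$. By~\eqref{eq:draw}, the moves to callees contribute at most $\Psi_{j-1}/2$ in expectation.

At a base step, the crowded moves have symmetric transition probabilities and stay within degree classes. So they contribute at most $2\Psi_{j-1}$. For the other moves, define $f_0=w_{j-1}$ and $f_i(v)=\frac12\big(f_{i-1}(v)+f_{i-1}(\mu_i(v))\big)$. Then $f_r(v)$ is the average of $w_{j-1}$ over the tree of $v$, so these moves contribute at most $\sum_vd_j(v)f_r(v)$. Pending degrees never increase. Applying~\eqref{eq:draw} to $\mu_r,\dots,\mu_1$ in turn therefore bounds the expectation of this sum by $\Psi_{j-1}$.
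\end{proof}

\end{document}
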